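\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

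\title[Optimal stability of the chain rule]{Optimal Stability of the Chain Rule for the Excess Growth Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell and Wong showed that measurability, permutation invariance, dependence on the support, a normalization and a chain rule determine the excess growth rate up to a constant factor. We keep only the chain rule, and require it only approximately. Any family of functions that satisfies it up to an error $\eps$ lies within $\eps$ of the sum of an excess growth rate and a Shannon entropy, each formed with a solution of the logarithmic Cauchy equation. This bound holds for every number of assets and is optimal. The error may even grow with the number $N$ of assets, and we find the critical rate. An error $o(\log\log N)$ forces a distance $o(\log\log N)$ to an exact solution, whereas an error $O(\log\log N)$ allows a distance of order $\log N$. As a special case, permutation invariance and dependence on the support can be deleted from the theorem of Campbell and Wong, and nonnegativity can replace measurability.
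\end{abstract}

\maketitle

\section{Introduction}

The excess growth rate is the amount by which the log return of a portfolio exceeds the average log return of its holdings. Campbell and Wong \cite{CW} characterized it by five axioms, one of which is a chain rule for portfolios of portfolios. This paper determines how much of their theorem rests on that axiom alone. We:
\begin{itemize}
\item solve the chain rule under no other assumption;
\item prove that it is stable, uniformly in the number of assets and with the optimal constant; and
\item find the rate at which its error may grow before stability is lost.
\end{itemize}

We use the notation of \cite{CW}. Let $[n]=\{1,\dots,n\}$, let $\Delta_n$ be the set of probability vectors in $\R^n$, and let $\Delta_n^\circ$ consist of those with positive entries. A \emph{portfolio} with $n$ assets is an element $P=(\bpi,\bR)$ of
\[
\cD_n=\{(\bpi,\bR)\in\Delta_n\times[0,\infty)^n:\ R_i>0\text{ whenever }\pi_i>0\}.
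\]
Here $\pi_i$ is the weight and $R_i$ the gross return of asset $i$. Put $\cD_n^\circ=\Delta_n^\circ\times(0,\infty)^n$ and $\one=(1,\dots,1)$. Sums weighted by $\pi_i$ run over $\supp(\bpi)=\{i:\pi_i>0\}$. A \emph{family} is a sequence of functions $(G:\cD_n\to\R)_{n\ge1}$.

\begin{definition}[Gaps and entropies]
For $\varphi:(0,\infty)\to\R$, let
\[
\Gamma^\varphi(\bpi,\bR)=\varphi(\langle\bpi,\bR\rangle)-\sum_i\pi_i\varphi(R_i),
\qquad
H^\varphi(\bpi)=-\sum_i\pi_i\varphi(\pi_i).
\]
The \emph{excess growth rate} is $\Gamma=\Gamma^{\log}$, and the Shannon entropy is $H=H^{\log}$. We call $\varphi$ \emph{logarithmic} if $\varphi(st)=\varphi(s)+\varphi(t)$ for all $s,t>0$.
\end{definition}

Suppose that capital is divided in proportions $\bpi$ among $n$ funds $(\bp^i,\bR^i)\in\cD_{k_i}$, and that the returns of fund $i$ are converted to a common currency by a factor $a_i$, where $(\bpi,\ba)\in\cD_n$. The \emph{composite portfolio} has weights $\bpi\circ\bp=(\pi_1\bp^1,\dots,\pi_n\bp^n)$ and returns $\ba\circ\bR=(a_1\bR^1,\dots,a_n\bR^n)$. The chain rule for $G$ says that
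\begin{equation}\label{eq:chain}
G(\bpi\circ\bp,\ba\circ\bR)-G\big(\bpi,(a_i\langle\bp^i,\bR^i\rangle)_{i\in[n]}\big)-\sum_i\pi_iG(\bp^i,\bR^i)
\end{equation}
vanishes. We call the argument of the second term the \emph{outer portfolio}.

\begin{definition}[Defect]
The \emph{defect} $\eps_G(N)\in[0,\infty]$ is the supremum of the absolute value of \eqref{eq:chain} over all data with $k_1+\dots+k_n\le N$. It is nondecreasing in $N$.
\end{definition}

The axioms of \cite{CW} are the following.
\begin{itemize}
\item[(A1)] $G$ is jointly Lebesgue measurable.
\item[(A2)] $G$ is invariant under permutations of the assets.
\item[(A3)] $G(\bpi,\bR)$ does not depend on $R_i$ when $\pi_i=0$.
\item[(A4)] $G(\bpi,\bR)=0$ when $\bR$ is constant on $\supp(\bpi)$.
\item[(A5)] The chain rule holds, that is, $\eps_G\equiv0$.
\item[(A6)] $G$ is num\'eraire invariant: $G(\bpi,a\bR)=G(\bpi,\bR)$ for $a>0$.
\item[(A7)] The expression \eqref{eq:chain} vanishes when $\ba=\one$.
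\end{itemize}
The main theorem of \cite{CW}, called Characterization I there, states that a family satisfies (A1)--(A4) and either (A5) or (A6)--(A7) exactly when it is a multiple of $\Gamma$.

\subsection{Summary of results and organization}
In Section \ref{sec:exact} we find all solutions of (A7). Those that satisfy (A5) are the families $\Gamma^\ell+H^\lambda$ with $\ell$ and $\lambda$ logarithmic. Our main result, Theorem \ref{thm:main}, concerns approximate solutions and assumes none of (A1)--(A7). Together with its complements, it gives the following picture.
\begin{itemize}
\item If $\eps_G(N)\le\eps$ for all $N$, then there are logarithmic $\ell,\lambda$ with
\[
|G-\Gamma^\ell-H^\lambda|\le\eps\quad\text{on every }\cD_n.
\]
The bound $\eps$ cannot be lowered (Example \ref{ex:sharp}).
\item If $\eps_G(N)=o(\log\log N)$, the same holds with $o(\log\log n)$ on the right.
\item Under weak forms of (A1) and (A4), the approximating family is $c\Gamma$ (Corollary \ref{cor:main}). For $\eps=0$ this gives Characterization I without (A2) and (A3).
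\item There is a family with $\eps_G(N)=O(\log\log N)$ whose distance on $\cD_n$ from each solution of (A5) is at least of order $\log n$ (Theorem \ref{thm:threshold}).
\end{itemize}
The first three statements are proved in Section \ref{sec:main}, with one estimate deferred to Appendix \ref{app}. The last is proved in Section \ref{sec:threshold}.

\subsection{Chain rules and their stability}
Characterizations by chain rules are classical in information theory; see \cite{L}. In economics, $\Gamma$ is the mean log deviation, which Bourguignon \cite{B} and Shorrocks \cite{S} singled out by decomposability among symmetric and regular inequality indices. The closest work after \cite{CW} is that of Hu and Wang \cite{HW}. They prove, with no regularity assumption, that a law-invariant functional of simple random variables obeying an exact decomposition rule is a Jensen gap. Law invariance includes (A2) and (A3), and Theorem \ref{thm:exact} shows what happens without it. For entropies, a derivation of symmetry from an exact functional equation was given by Bennequin and Vigneaux \cite{BV}.

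Stability of functional equations goes back to Hyers \cite{Hy}, and results for information measures are surveyed in \cite{GM}. If (A2) is kept, a bounded defect can be removed by Hyers' doubling argument, because a power of a composite portfolio can be rearranged into a composite portfolio. Without (A2), the assets form an ordered list and only neighbors can be grouped. This causes both the difficulty and the $\log\log N$ threshold. The new ingredients are Lemma \ref{lem:sweep} and the example of Section \ref{sec:threshold}. Borrowed techniques are credited where they are used.

\section{The chain rule: properties and exact solutions}\label{sec:exact}

\subsection{Basic estimates}
Use \eqref{eq:chain} with a single fund, first with $k_1=a_1=1$ and then in general. This gives
\begin{equation}\label{eq:basic}
|G|\le\eps_G(1)\ \text{ on }\cD_1,
\qquad
|G(\bpi,a\bR)-G(\bpi,\bR)|\le2\eps_G(n)\ \text{ on }\cD_n
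\end{equation}
for $a>0$. Let $P^\circ$ denote the portfolio $P$ with its assets of weight zero deleted.

\begin{lemma}[Assets of weight zero]\label{lem:zero}
For $P\in\cD_n$ we have $|G(P)-G(P^\circ)|\le4\eps_G(n+2)$.
\end{lemma}

\begin{proof}
Let $\eps=\eps_G(n+2)$. First consider $(\be_j,\bR)\in\cD_k$, where $k\le n$ and $\be_j$ is a vertex of $\Delta_k$. The portfolio with weights $(0,\be_j,0)$ and returns $(1,\bR,1)$ is composite in two ways, both with $\ba=\one$ and outer portfolio $((0,1,0),(1,R_j,1))$. In the first, the middle fund is $(\be_j,\bR)$. In the second, the middle fund is asset $j$ alone, and each of the other two funds puts all its weight on the added asset of return $1$. Comparing the two and using \eqref{eq:basic} gives $|G(\be_j,\bR)|\le3\eps$.

Now cut $P$ into consecutive funds, each containing exactly one asset of positive weight. The funds are of the form just treated and the outer portfolio is $P^\circ$, so the claim follows.
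\end{proof}

For $P=(\bpi,\bR)\in\cD_n$, let $P^{\otimes k}\in\cD_{n^k}$ have weights $\pi_{i_1}\cdots\pi_{i_k}$ and returns $R_{i_1}\cdots R_{i_k}/\langle\bpi,\bR\rangle^{k-1}$, in lexicographic order. Its weight vector is denoted by $\bpi^{\otimes k}$, and its mean return is $\langle\bpi,\bR\rangle$. The portfolio $P^{\otimes(k+l)}$ is composite, with outer portfolio $P^{\otimes k}$ and all funds equal to $P^{\otimes l}$. Hence
\begin{equation}\label{eq:tensor}
|G(P^{\otimes(k+l)})-G(P^{\otimes k})-G(P^{\otimes l})|\le\eps_G(n^{k+l}).
\end{equation}

It is convenient to record amounts of money instead of proportions. A \emph{position} is a vector $\bx=(m,s)\in\cC=(0,\infty)^2$, with initial value $|\bx|:=m$ and final value $s$. A list $w=((m_1,s_1),\dots,(m_n,s_n))$ of positions represents the portfolio with weights $m_i/\sum_jm_j$ and returns $s_i/m_i$. We write $G(w)$ for the value of $G$ at this portfolio, $\Sigma w$ for the sum of the entries, and $|w|=|\Sigma w|$. If $w$ has at most $N$ entries and is cut into consecutive blocks $w^1,\dots,w^q$, then
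\begin{equation}\label{eq:blocks}
\Big|G(w)-G(\Sigma w^1,\dots,\Sigma w^q)-\sum_{i=1}^q\frac{|w^i|}{|w|}G(w^i)\Big|\le\eps_G(N).
\end{equation}
To \emph{rescale} a list is to apply one map $(m,s)\mapsto(tm,t's)$, with $t,t'>0$, to all its entries. A num\'eraire invariant family is unchanged by rescaling.

For $g:\cD_2^\circ\to\R$ put $F_g(\bx,\by)=|\bx+\by|\,g(\bx,\by)$, and for $F:\cC^2\to\R$ put
\[
\delta F(\bx,\by,\bz)=F(\bx,\by)+F(\bx+\by,\bz)-F(\bx,\by+\bz)-F(\by,\bz).
\]
If $G$ vanishes on $\cD_1$, the two ways to cut $(\bx,\by,\bz)$ into two blocks give
\begin{equation}\label{eq:cocycle}
|\delta F_G(\bx,\by,\bz)|\le2\eps_G(3)\,|\bx+\by+\bz|.
\end{equation}

\subsection{Exact solutions}
The equation $\delta F=0$ is the classical cocycle equation; see \cite{JKT}. We use the following case of a theorem of Ebanks, Kannappan and Ng \cite{EKN} (also \cite[Corollary 10.7c]{Ka}). If $f:(0,1)\to\R$ satisfies $f(x)=f(1-x)$ and
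\begin{equation}\label{eq:FEI}
f(x)+(1-x)f\Big(\frac y{1-x}\Big)=f(y)+(1-y)f\Big(\frac x{1-y}\Big)
\end{equation}
for all $x,y>0$ with $x+y<1$, then $f(x)=H^\lambda(x,1-x)$ for some logarithmic $\lambda$.

\begin{proposition}\label{prop:exact}
Let $g:\cD_2^\circ\to\R$ satisfy $\delta F_g=0$. Then $g$ is the restriction of a family
\begin{equation}\label{eq:general}
\Gamma^\varphi(\bpi,\bR)+H^\lambda(\bpi)-\sum_i\pi_iR_i\,\mu(\pi_i),
\end{equation}
where $\varphi:(0,\infty)\to\R$, and $\lambda,\mu$ are logarithmic. If $g$ is num\'eraire invariant, we may take $\mu=0$ and $\varphi$ logarithmic.
\end{proposition}

\begin{proof}
\emph{Step 1: Symmetry.} Let $F=F_g$ and $D(\bx,\by)=F(\bx,\by)-F(\by,\bx)$. As usual for cocycles, $D$ is additive in its first argument, because
\[
D(\bx+\by,\bz)-D(\bx,\bz)-D(\by,\bz)=\delta F(\bx,\by,\bz)-\delta F(\bx,\bz,\by)+\delta F(\bz,\bx,\by).
\]
By antisymmetry it is additive in the second too, so $D(2\bx,2\by)=4D(\bx,\by)$. But $F$ is homogeneous of degree one. Hence $D=0$.

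The operation $(\bx,\alpha)*(\by,\beta)=(\bx+\by,\alpha+\beta+F(\bx,\by))$ on $\cC\times\R$ is therefore associative and commutative. For $w=(\bx_1,\dots,\bx_n)$, define $E(w)$ by
\[
(\bx_1,0)*\dots*(\bx_n,0)=(\Sigma w,|w|E(w)).
\]
By homogeneity, $E$ is a function on $\bigcup_n\cD_n^\circ$. It extends $g$, is permutation invariant, and satisfies \eqref{eq:blocks} with zero error.

\emph{Step 2: Constant returns.} Let $h_r(\bp)=E(\bp,r\one)$. The function $x\mapsto h_r(x,1-x)$ is symmetric, and it satisfies \eqref{eq:FEI} because both sides equal $h_r(x,y,1-x-y)$. So $h_r=H^{\lambda_r}$ on $\Delta_2^\circ$ for a logarithmic $\lambda_r$, and then on every $\Delta_n^\circ$ by induction. Grouping the portfolio with weights $\pi_ip_j$ and returns $R_i$ by $i$, and then by $j$, gives
\[
E(\bpi,\bR)+\sum_i\pi_ih_{R_i}(\bp)=h_{\langle\bpi,\bR\rangle}(\bp)+E(\bpi,\bR).
\]
Thus $h_r(\bp)$ is affine in $r$, and $h_r=H^\lambda+rH^\mu$ with $\lambda=2\lambda_1-\lambda_2$ and $\mu=\lambda_2-\lambda_1$. Each of the three terms of \eqref{eq:general} satisfies (A7), by direct substitution. Subtracting the last two from $E$ leaves a permutation invariant solution $E'$ of (A7) on $\bigcup_n\cD_n^\circ$ that vanishes for constant returns. In particular, merging assets with equal returns does not change $E'$.

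\emph{Step 3: The gap.} We are now in the law-invariant setting of \cite{HW}, and we include a short argument. For $M\ge2$ and $r\in(1/M,M)$, let $\varphi_M(r)$ be the value of $E'$ at the two-asset portfolio with returns $(1/M,M)$ and mean return $r$. Given $(\bpi,\bR)\in\cD_n^\circ$ with returns in $(1/M,M)$, replace asset $i$ by this portfolio with $r=R_i$. Evaluating the result by the chain rule, and also by merging equal returns, yields
\[
E'(\bpi,\bR)+\sum_i\pi_i\varphi_M(R_i)=\varphi_M(\langle\bpi,\bR\rangle).
\]
So $E'$ is the gap of $\varphi_M$ for such returns. A function with zero gap is affine. After adding affine functions, we may therefore assume that $\varphi_{M+1}$ extends $\varphi_M$ for each integer $M\ge2$. Their union $\varphi$ satisfies $E'=\Gamma^\varphi$.

\emph{Step 4: Num\'eraire invariance.} If $g$ is num\'eraire invariant, so is $E$. Then $h_r$ does not depend on $r$, and we take $\mu=0$. We finish as in the proof of Characterization II in \cite{CW}. Normalize $\varphi(1)=0$. For $a>0$ the function $r\mapsto\varphi(ar)-\varphi(r)$ has zero gap, so $\varphi(ar)=\varphi(a)+\varphi(r)+\kappa_a(r-1)$ for some $\kappa_a$. Exchanging $a$ and $r$ shows that $\kappa_a=\kappa(a-1)$ for a constant $\kappa$. Then $\varphi(r)-\kappa(r-1)$ is logarithmic and has the same gap as $\varphi$.
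\end{proof}

\begin{theorem}[Exact solutions]\label{thm:exact}
A family satisfies \textup{(A7)} if and only if it has the form \eqref{eq:general}. It satisfies \textup{(A5)}, or equivalently \textup{(A6)--(A7)}, if and only if it equals $\Gamma^\ell+H^\lambda$ with $\ell,\lambda$ logarithmic.
\end{theorem}

\begin{proof}
The listed families are solutions by substitution. Conversely, let $G$ satisfy (A7). The first bound in \eqref{eq:basic}, Lemma \ref{lem:zero}, \eqref{eq:blocks} and \eqref{eq:cocycle} used only $\ba=\one$, so they hold with zero error. By Proposition \ref{prop:exact}, $G$ agrees with a family \eqref{eq:general} on $\cD_2^\circ$. The agreement extends to $\cD_n^\circ$ by induction and to $\cD_n$ by Lemma \ref{lem:zero}. Finally, (A5) implies (A6) by \eqref{eq:basic}, and under (A6) the last assertion of Proposition \ref{prop:exact} applies.
\end{proof}

\section{Characterization theorems}\label{sec:main}

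\begin{theorem}[Stable characterization]\label{thm:main}
Let $G$ be any family with $\eps_G(N)=o(\log\log N)$. Then $E(P)=\lim_kG(P^{\otimes k})/k$ exists for every portfolio $P$, and $E=\Gamma^\ell+H^\lambda$ for some logarithmic $\ell,\lambda$. Moreover,
\begin{equation}\label{eq:main}
\sup_{\cD_n}|G-E|\le\sum_{j=1}^\infty2^{-j}\eps_G\big(n^{2^j}\big),\qquad n\ge1.
\end{equation}
The right side is finite, is at most $\sup_N\eps_G(N)$, and is $o(\log\log n)$. No other solution $E'$ of \textup{(A5)} satisfies $\sup_{\cD_n}|G-E'|=o(\log n)$.
\end{theorem}

To exclude the entropy term and the nonmeasurable logarithms, two mild conditions suffice.
\begin{itemize}
\item[(N)] $G(\bpi,\one)=0$ for all $\bpi$.
\item[(R)] For some $\bpi\in\Delta_2^\circ$ and $r>0$, the function $t\mapsto G(\bpi,(t,r))$ is bounded above, or bounded below, on a measurable set of positive Lebesgue measure.
\end{itemize}
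Condition (N) is a special case of (A4). Condition (R) holds if $G\ge0$. It also follows from (A1), since almost every section of a measurable function is measurable.

\begin{corollary}[Excess growth rate]\label{cor:main}
If the family in Theorem \ref{thm:main} satisfies \textup{(N)} and \textup{(R)}, then $E=c\Gamma$ for some $c\in\R$. In particular, a family is a multiple of $\Gamma$ if and only if it satisfies \textup{(N)}, \textup{(R)}, and either \textup{(A5)} or \textup{(A6)--(A7)}.
\end{corollary}

\begin{example}[The constant is optimal]\label{ex:sharp}
Let $\chi(\bpi,\bR)$ be $0$ if $\bR$ is constant on $\supp(\bpi)$ and $1$ otherwise. The family $G=\Gamma+\eps\chi$ satisfies (A1)--(A4) and (A6). For $\chi$, the expression \eqref{eq:chain} is $0$ if the composite returns are constant on their support, and is otherwise $1$ minus a number in $[0,2]$. Hence $\eps_G\le\eps$. By the uniqueness in Theorem \ref{thm:main}, the only solution of (A5) at finite uniform distance from $G$ is $\Gamma$. That distance is exactly $\eps$.
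\end{example}

The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item[1.] Subtract an exact solution, leaving a remainder that is bounded for two assets.
\item[2.] Show that the returns affect this remainder by only $o(\log n)$ on $\cD_n^\circ$.
\item[3.] Show that for constant returns it behaves like a multiple of $H$.
\item[4.] Pass to high powers $P^{\otimes k}$, where the errors of Steps 1--3 are negligible.
\end{enumerate}

\subsection{Step 1: Two assets}
The following estimate is proved in Appendix \ref{app}. Its constant plays no role in \eqref{eq:main}.

\begin{proposition}\label{prop:two}
Let $g:\cD_2^\circ\to\R$ be num\'eraire invariant, and suppose that $|\delta F_g(\bx,\by,\bz)|\le\eps|\bx+\by+\bz|$ on $\cC^3$. Then there is a num\'eraire invariant $g_0:\cD_2^\circ\to\R$ with $\delta F_{g_0}=0$ and $|g-g_0|\le7\eps$.
\end{proposition}

Call a family $B$ \emph{reduced} if it is num\'eraire invariant, vanishes on $\cD_1$, has $\eps_B(N)=o(\log\log N)$, and satisfies $K:=\sup_{\cD_2^\circ}|B|<\infty$.

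\begin{lemma}\label{lem:reduce}
For $G$ as in Theorem \ref{thm:main}, there are logarithmic $\ell,\lambda_0$ and a reduced family $B$ such that $|G-\Gamma^\ell-H^{\lambda_0}-B|\le2\eps_G(n)$ on $\cD_n$.
\end{lemma}

\begin{proof}
Let $G'=0$ on $\cD_1$, and $G'(\bpi,\bR)=G(\bpi,\bR/\langle\bpi,\bR\rangle)$ otherwise. This family is num\'eraire invariant. By \eqref{eq:basic}, $|G-G'|\le2\eps_G(n)$ on $\cD_n$, so $\eps_{G'}\le7\eps_G$. By \eqref{eq:cocycle} and Propositions \ref{prop:two} and \ref{prop:exact}, there are logarithmic $\ell,\lambda_0$ such that $B=G'-\Gamma^\ell-H^{\lambda_0}$ is bounded on $\cD_2^\circ$. Since $\eps_B=\eps_{G'}$, the family $B$ is reduced.
\end{proof}

\subsection{Step 2: Removing the returns}
We turn $(\bpi,\bR)$ into $(\bpi,\one)$ by moving a small reserve account through the list. As the reserve passes an asset, it absorbs that asset's gain or loss. There are $n$ moves and each incurs an error, which is too costly. We therefore nest $n$ layers of the portfolio, which multiplies the quantity to be estimated by about $n$. The moves in all layers can be scheduled in only $2n-1$ rounds.

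\begin{lemma}\label{lem:sweep}
If $B$ is reduced, $n\ge2$ and $(\bpi,\bR)\in\cD_n^\circ$, then
\[
|B(\bpi,\bR)-B(\bpi,\one)|\le6K+12\,\eps_B(2n^n).
\]
The right side is $o(\log n)$.
\end{lemma}

\begin{proof}
The last assertion holds because $\log\log(2n^n)\sim\log n$. Put $\eps=\eps_B(2n^n)$. We may assume that $\langle\bpi,\bR\rangle=1$. Fix $\eta\in(0,1)$ and define the positions
\begin{gather*}
\bx_j=((1-\eta)\pi_j,\ \pi_jR_j),\qquad \by_j=((1-\eta)\pi_j,\ \pi_j),\qquad 1\le j\le n,\\
\bz_j=\Big(\eta,\ \sum_{i\le j}\pi_iR_i+\sum_{i>j}\pi_i\Big),\qquad 0\le j\le n.
\end{gather*}
They satisfy
\begin{equation}\label{eq:move}
\bz_{j-1}+\bx_j=\by_j+\bz_j.
\end{equation}
Let $w_j=(\by_1,\dots,\by_j,\bz_j,\bx_{j+1},\dots,\bx_n)$, and call $\bz_j$ its \emph{reserve}. Splitting off the reserve in \eqref{eq:blocks} gives
\begin{equation}\label{eq:ends}
\begin{split}
|B(w_0)-(1-\eta)B(\bpi,\bR)|&\le K+\eps,\\
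|B(w_n)-(1-\eta)B(\bpi,\one)|&\le K+\eps.
\end{split}
\end{equation}

\emph{Nested lists.} Consider the words of length at most $n$ in the alphabet $[n]$. A \emph{state} $\sigma$ assigns a number $\sigma(v)\in\{0,\dots,n\}$ to each word $v$ of length less than $n$. Define lists $Q_v^\sigma$ by downward induction on the length of $v$. For length $n$, let $Q_v^\sigma$ have the single entry $(1,1)$. Otherwise start from $w_{\sigma(v)}$, whose reserve we call the reserve of $v$. For each $j\in[n]$, replace the entry $\bx_j$ or $\by_j$ by the list $Q_{vj}^\sigma$, rescaled so that its sum is the replaced entry.

Write $Q^\sigma$ for the list of the empty word. It has $1+n+\dots+n^n\le2n^n$ entries. Let $Q^0$ and $Q^n$ correspond to the constant states $0$ and $n$. For a constant state $\sigma\equiv i$, the value $\beta_d=B(Q_v^\sigma)$ depends only on the length $n-d$ of $v$. We have $\beta_0=0$, and $|\beta_d-B(w_i)-(1-\eta)\beta_{d-1}|\le\eps$ by \eqref{eq:blocks}. With $\theta=\sum_{d=1}^n(1-\eta)^d$, it follows from \eqref{eq:ends} that
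\begin{equation}\label{eq:amplify}
\begin{split}
|B(Q^0)-\theta B(\bpi,\bR)|&\le n(K+2\eps),\\
|B(Q^n)-\theta B(\bpi,\one)|&\le n(K+2\eps).
\end{split}
\end{equation}

\emph{The schedule.} Give each nonempty word a time, by induction on its length. The time $\tau(vj)$ is the $j$-th smallest positive integer that is not the time of a nonempty prefix of $v$, including $v$ itself. At most $n-1$ integers are excluded, so $\tau\le2n-1$. By construction:
\begin{itemize}
\item[(a)] $\tau(v1)<\dots<\tau(vn)$;
\item[(b)] no word has the same time as one of its proper prefixes.
\end{itemize}
Define the states $\sigma_t(v)=\#\{j:\tau(vj)\le t\}$. Then $\sigma_0\equiv0$ and $\sigma_{2n-1}\equiv n$.

\emph{One round.} Fix $t\in[2n-1]$. For each word $u=vj$ with $\tau(u)=t$, the state of $v$ goes from $j-1$ to $j$ at time $t$, by (a). No other state changes. By (b), the list $Q_u:=Q_u^{\sigma_t}$ equals $Q_u^{\sigma_{t-1}}$.

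The reserve of $v$ stands immediately before the copy of $Q_u$ in $Q^{\sigma_{t-1}}$, and immediately after it in $Q^{\sigma_t}$. In both lists, let the \emph{block of $u$} consist of this reserve and this copy. The blocks of distinct words of time $t$ are disjoint. Indeed, their reserves differ by (a), and by (b) the copy of $Q_u$ meets no other block. Treat each remaining entry as a block of its own.

Replacing every block by its sum produces the same list from $Q^{\sigma_{t-1}}$ as from $Q^{\sigma_t}$. To see this, note that the replacement changes no sum, and hence no rescaling. Its effect on the construction at a word $v$ with $\tau(vj)=t$ is to start from
\[
(\by_1,\dots,\by_{j-1},\ \bz_{j-1}+\bx_j,\ \bx_{j+1},\dots,\bx_n)
\]
and to leave the $j$-th entry unexpanded. By \eqref{eq:move}, this is so for both states.

In either list, the value of $B$ on the block of $u=vj$ is within $K+\eps$ of
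\[
\frac{(1-\eta)\pi_j}{\eta+(1-\eta)\pi_j}\,B(Q_u),
\]
as we see by splitting off the reserve. The blocks have the same weights in both lists, and these weights sum to one. Two applications of \eqref{eq:blocks} now give
\[
|B(Q^{\sigma_t})-B(Q^{\sigma_{t-1}})|\le2\eps+2(K+\eps).
\]

Summing over $t$ and using \eqref{eq:amplify}, we obtain
\[
\theta\,|B(\bpi,\bR)-B(\bpi,\one)|\le(3n-1)(2K+4\eps).
\]
Since $\theta\to n$ as $\eta\downarrow0$, the lemma follows.
\end{proof}

\subsection{Step 3: Constant returns}
The next argument adapts the asymptotic equipartition property to a setting where outcomes cannot be reordered.

\begin{lemma}\label{lem:entropy}
Let $B$ be reduced and put $h(\bpi)=B(\bpi,\one)$. There is $c_0\in\R$ such that $h(\bpi^{\otimes k})/k\to c_0H(\bpi)$ for all $n$ and all $\bpi\in\Delta_n^\circ$.
\end{lemma}

\begin{proof}
Let $\kappa(N)=K+\eps_B(N)$. We first show by induction on $n$ that
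\begin{equation}\label{eq:apriori}
|h(\bpi)|\le2\kappa(n)\Big(1+\frac{H(\bpi)}{\log2}\Big),\qquad\bpi\in\Delta_n^\circ.
\end{equation}
The case $n=1$ is trivial. For $n\ge2$, choose an entry with total weight at most $1/2$ on each side of it. Cut $\bpi$ into this entry and the nonempty sides, which have weights $m_i$ and normalized weight vectors $\bp^i$. On $\Delta_2^\circ$ and $\Delta_3^\circ$ we have $|h|\le K$ and $|h|\le2K+\eps_B(3)$, respectively. So $|h(\bpi)|\le2\kappa(n)+\sum_im_i|h(\bp^i)|$. Since $H(\bpi)\ge\sum_im_i(\log2+H(\bp^i))$, the induction closes.

Identify a probability vector with the partition of $[0,1]$ into consecutive intervals of the given lengths. Suppose that $\brho\in\Delta_N^\circ$ refines $\bpi$. Applying \eqref{eq:apriori} within each interval of $\bpi$, and using \eqref{eq:blocks} and the chain rule for $H$, we get
\begin{equation}\label{eq:refine}
|h(\brho)-h(\bpi)|\le3\kappa(N)\big(1+H(\brho)-H(\bpi)\big).
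\end{equation}

Let $\bu=(1/2,1/2)$ and $\alpha_j=h(\bu^{\otimes j})$. By \eqref{eq:tensor}, $\alpha_{i+j}-\alpha_i-\alpha_j=O(\log(i+j))$. Taking $i=j=2^s$ shows that $2^{-s}\alpha_{2^s}$ has a limit $\alpha$, and that $\alpha_{2^s}=2^s\alpha+O(s+1)$. Expanding $j$ in binary then gives $\alpha_j=j\alpha+O(\log^2(2j))$.

Now fix $\bpi\in\Delta_n^\circ$ with $n\ge2$. For large $k$, let $j=\lfloor kH(\bpi)/\log2\rfloor$, and let $\brho$ be the common refinement of $\bpi^{\otimes k}$ and $\bu^{\otimes j}$. It has at most $2n^k$ intervals. An interval of $\bpi^{\otimes k}$ of length $q$ is cut into at most $2^jq+2\le3\max\{1,e^{kH(\bpi)}q\}$ pieces. Hence, if $i_1,\dots,i_k$ are independent with law $\bpi$,
\[
H(\brho)-kH(\bpi)\le\log3+\mathbb E\Big|kH(\bpi)+\sum_{s=1}^k\log\pi_{i_s}\Big|=O(\sqrt k),
\]
because the random variable is centered and has variance $O(k)$. By the choice of $j$, also $H(\brho)-H(\bu^{\otimes j})=O(\sqrt k)$. Using \eqref{eq:refine} twice gives $h(\bpi^{\otimes k})=\alpha_j+O(\sqrt k\log k)$. The lemma holds with $c_0=\alpha/\log2$.
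\end{proof}

\subsection{Step 4: Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\ell,\lambda_0,B$ from Lemma \ref{lem:reduce} and $c_0$ from Lemma \ref{lem:entropy}. Let $P=(\bpi,\bR)\in\cD_n$. The portfolio $P^{\otimes k}$ has $n^k$ assets, and $(P^{\otimes k})^\circ=(P^\circ)^{\otimes k}$. By Lemmas \ref{lem:zero} and \ref{lem:sweep}, deleting its assets of weight zero and then setting all returns to $1$ changes $B$ by $o(k)$. So $B(P^{\otimes k})/k\to c_0H(\bpi)$ by Lemma \ref{lem:entropy}.

By \eqref{eq:tensor}, every solution $E'$ of (A5) has $E'(P^{\otimes k})=kE'(P)$. Therefore
\[
\frac{G(P^{\otimes k})}k\longrightarrow E(P)=\Gamma^\ell(P)+H^\lambda(\bpi),\qquad\lambda=\lambda_0+c_0\log.
\]
The same identity shows that $\sup_{\cD_n}|G-E'|=o(\log n)$ forces $E'=E$. Next, \eqref{eq:tensor} gives
\[
\big|2^{-j}G(P^{\otimes2^j})-2^{-(j-1)}G(P^{\otimes2^{j-1}})\big|\le2^{-j}\eps_G\big(n^{2^j}\big),
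\]
and summing over $j\ge1$ proves \eqref{eq:main}. The claims about its right side follow from $\sum_j2^{-j}=1$ and, for $n\ge2$, from $\log\log n^{2^j}=j\log2+\log\log n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By (N), $H^\lambda(\bpi)=E(\bpi,\one)=\lim_kG(\bpi^{\otimes k},\one)/k=0$. So $E=\Gamma^\ell$. Since $G-E$ is bounded on $\cD_2$, the family $\Gamma^\ell$ satisfies (R), say with weights $(p,1-p)$. By num\'eraire invariance we may take $r=1$. Put
\[
A(x,y)=\ell(e^y)-p\,\ell(e^x),\qquad\psi(x)=\log(pe^x+1-p).
\]
Then $A$ is additive on $\R^2$. It is bounded on one side on $S=\{(x,\psi(x)):x\in T\}$ for some compact $T$ of positive measure, and hence also on $S+S$. As $\psi'$ is strictly increasing, the map $(x,x')\mapsto(x+x',\psi(x)+\psi(x'))$ is a local diffeomorphism off the diagonal. So $S+S$ has positive planar measure. By Ostrowski's theorem, an additive function on $\R^d$ that is bounded on one side on a set of positive measure is linear \cite[Chapter 9]{Ku}. Thus $\ell(e^y)=A(0,y)=cy$, and $E=c\Gamma$.

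The last assertion is the case $\eps_G\equiv0$, combined with the equivalence of (A5) and (A6)--(A7) in Theorem \ref{thm:exact}.
\end{proof}

\section{Sharpness of the threshold}\label{sec:threshold}

The full strength of the hypothesis $\eps_G(N)=o(\log\log N)$ was needed only in Lemma \ref{lem:sweep}. We now show that it cannot be relaxed.

Given $P=(\bpi,\bR)$, divide $[0,1]$ into consecutive intervals of lengths $\pi_i$. Let $f_P$ be the continuous function with $f_P(0)=0$ and slope $R_i$ on the $i$-th interval. It is strictly increasing. For a strictly increasing $f$, put
\[
\theta_f(x,y,z)=\frac{f(y)-f(x)}{f(z)-f(x)}.
\]
The following family adds up the deviations of $f_P$ from linearity over all places and scales:
\begin{equation}\label{eq:example}
G_*(P)=\int_{0<x<y<z<1}\Big|\theta_{f_P}(x,y,z)-\frac{y-x}{z-x}\Big|\,\dd\nu,
\qquad
\dd\nu=\frac{\dd x\,\dd y\,\dd z}{(z-x)^2}.
\end{equation}

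\begin{theorem}[Failure at the critical rate]\label{thm:threshold}
The family $G_*$ satisfies \textup{(A1)}, \textup{(A3)}, \textup{(A4)} and \textup{(A6)}, and $0\le G_*\le1+\log n$ on $\cD_n$. Its defect satisfies
\[
\eps_{G_*}(N)\le11+3\log(1+\log_2N).
\]
Nevertheless, for every solution $E$ of \textup{(A5)},
\[
\liminf_{n\to\infty}\frac1{\log n}\sup_{\cD_n}|G_*-E|>0.
\]
\end{theorem}

\begin{proof}
Write $r=z-x$. If $\xi$ is any one of the three coordinates, the image of $\nu$ under $(\xi,r)$ is at most $\dd\xi\,\dd r/r$. Consequently, given at most $N$ points,
\begin{equation}\label{eq:small}
\nu\{r<1/N,\ (x,z)\text{ contains one of the points}\}\le\int_0^{1/N}Nr\,\frac{\dd r}r=1.
\end{equation}
The integrand in \eqref{eq:example} is at most $1$, and vanishes when $f_P$ is affine on $[x,z]$. Hence $G_*\le1+\int_{1/n}^1\dd r/r=1+\log n$ on $\cD_n$. Property (A1) follows from Tonelli's theorem, and (A3), (A4) and (A6) are immediate.

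\emph{Step 1: The defect.} Consider a composite portfolio with at most $N$ assets. Let $f$ be its function and $\bar f$ that of the outer portfolio, whose nondegenerate intervals we call \emph{cells}. On each cell, $\bar f$ is affine and agrees with $f$ at the endpoints. The measure $\nu$ scales linearly with length. So the triples lying in a single cell contribute $\sum_i\pi_iG_*(\bp^i,\bR^i)$ to the first term of \eqref{eq:chain}, and nothing to the second. It remains to bound $\int|\theta_f-\theta_{\bar f}|\,\dd\nu$ over the other triples. This integrand is at most $1$. Put $\eta=1/(1+\log_2N)$ and distinguish three cases.

(i) Triples with $r<1/N$ contribute at most $1$, by \eqref{eq:small}.

(ii) Suppose that some coordinate $\xi$ lies in a cell $I$ of length $|I|>\eta r$. The triple does not lie in $I$, so $\operatorname{dist}(\xi,\partial I)\le r<|I|/\eta$. These triples contribute at most
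\[
3\sum_I\int_I\log\frac{|I|}{\eta\operatorname{dist}(\xi,\partial I)}\,\dd\xi=3\big(1+\log2+\log(1/\eta)\big).
\]

(iii) Each remaining triple has $2^{-j-1}<r\le2^{-j}$ for an integer $0\le j\le\log_2N$, and its coordinates lie in cells of length at most $\gamma=\eta2^{-j}$. The map $f^{-1}\circ\bar f$ is strictly increasing and preserves cells. Hence $\theta_{\bar f}(x,y,z)=\theta_f(x',y',z')$, where $x'<y'<z'$ and each coordinate has moved by at most $\gamma$.

Extend $f$ to a strictly increasing function on $\R$. Extend $\theta_f$ to all $x<z$ and $y\in\R$ by the value $0$ for $y\le x$ and $1$ for $y\ge z$. Then $\theta_f$ is nondecreasing in $y$ and nonincreasing in $x$ and $z$, so
\[
|\theta_f-\theta_{\bar f}|(x,y,z)\le\theta_f(x-\gamma,y+\gamma,z-\gamma)-\theta_f(x+\gamma,y-\gamma,z+\gamma).
\]
Change to the coordinates $r$, $s=x+y\in(0,2)$ and $y$; this preserves volume. For fixed $r$ and $s$, the right side is $\Theta(y+\gamma)-\Theta(y-\gamma)$, where $\Theta(y)=\theta_f(s-y,y,s-y+r)$ is nondecreasing with values in $[0,1]$. Its integral over $y\in\R$ is at most $2\gamma$. So each $j$ contributes at most
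\[
2\gamma\cdot2\cdot\int_{2^{-j-1}}^{2^{-j}}\frac{\dd r}{r^2}=4\eta,
\]
and all $j$ together contribute at most $4$. Adding the three cases proves the bound on the defect.

\emph{Step 2: Growth.} Let $P=((1/2,1/2),(1/2,3/2))$ and $f_k=f_{P^{\otimes k}}$. The functions $f_k$ and $f_{k+1}$ agree at the multiples of $2^{-k}$, and increase by at most $(3/4)^k$ between consecutive ones. So $f_k$ converges uniformly to a continuous function, which takes the values $0,1/4,1$ at $0,1/2,1$. For all large $k$, the integrand in \eqref{eq:example} is therefore at least $1/8$ on a fixed neighborhood of $(0,1/2,1)$.

On each half of $[0,1]$, the function $f_k$ is an affine copy of $f_{k-1}$. Thus $G_*(P^{\otimes k})-G_*(P^{\otimes(k-1)})$ is the part of the integral for $f_k$ with $x<1/2<z$, which is bounded away from zero for large $k$. Hence $\liminf_kG_*(P^{\otimes k})/k>0$.

\emph{Step 3: Distance to the solutions.} By Theorem \ref{thm:exact}, $E=\Gamma^\ell+H^\lambda$. The numbers $d_n=\sup_{\cD_n}|G_*-E|$ are nondecreasing, since both families ignore assets of weight zero. If $H^\lambda(\bpi)\ne0$ for some $\bpi\in\Delta_m$, evaluating at $(\bpi^{\otimes k},\one)$ gives $d_{m^k}\ge k|H^\lambda(\bpi)|$, and we are done. We are also done if $d_2=\infty$. In the remaining case $E=\Gamma^\ell$ is bounded on $\cD_2$. Then $E=c\Gamma$ by Corollary \ref{cor:main}, and $c=0$ because $\Gamma$ is unbounded on $\cD_2$. Step 2 now gives $\liminf_kd_{2^k}/k>0$.
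\end{proof}

\section{Conclusion}
The chain rule determines the excess growth rate up to an entropy term and the choice of logarithm. It still does so when it holds with an error $o(\log\log N)$, and this rate is sharp. Two questions are not treated here.
\begin{enumerate}
\item[1.] The family $G_*$ is built from the order of the assets. What is the critical rate among permutation invariant families?
\item[2.] Campbell and Wong ask for canonical deformations of the excess growth rate. If the weights $\pi_i$ in \eqref{eq:chain} are deformed, does a dimension-free bound still hold without symmetry?
\end{enumerate}

\appendix

\section{Proof of Proposition \ref{prop:two}}\label{app}

We construct a bounded correction on a grid, transfer it to the plane, and then make it invariant. The dyadic recursion is in the spirit of the sewing lemma of Broux and Zambotti \cite{BZ}. The transfer is the prism identity of homology theory. The last step is a form of the invariant mean method used by Sz\'ekelyhidi \cite{Sz}.

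On a partially ordered set, for a function $A$ of increasing pairs and a function $f$ of increasing triples, put
\begin{align*}
\partial A(X,Y,Z)&=A(X,Y)+A(Y,Z)-A(X,Z),\\
\partial f(X,Y,Z,W)&=f(X,Y,Z)+f(X,Z,W)-f(X,Y,W)-f(Y,Z,W).
\end{align*}
All tuples are strictly increasing. Expanding shows that $\partial\partial A=0$.

\begin{lemma}\label{lem:grid}
On $\{0,\dots,M\}$, suppose that $|\partial f(i,j,k,l)|\le\eps(l-i)$. Then there is a function $A$ with $|(f-\partial A)(i,j,k)|\le4\eps(k-i)$.
\end{lemma}

\begin{proof}
For $k-i\ge2$, let the \emph{pivot} of $[i,k]$ be the integer $m\in(i,k)$ divisible by the highest power of $2$. It is unique, since a multiple of $2^{v+1}$ lies between any two odd multiples of $2^v$. Define $A(i,i+1)=0$ and, recursively,
\[
A(i,k)=A(i,m)+A(m,k)-f(i,m,k).
\]
Then $b=f-\partial A$ has $\partial b=\partial f$, and $b(i,m,k)=0$ whenever $m$ is the pivot of $[i,k]$.

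Fix $i<j<k$, and let $m$ be the pivot of $[i,k]$. If $m<j$, it is also the pivot of $[i,j]$, so $\partial b(i,m,j,k)=b(i,j,k)-b(m,j,k)$. If $m>j$, then similarly $\partial b(i,j,m,k)=b(i,j,m)-b(i,j,k)$. Thus cutting the interval at its pivot and keeping the part that contains $j$ changes $b$ by at most $\eps(k-i)$.

Repeat this until the pivot is $j$, when $b$ vanishes. We obtain nested intervals of lengths $L_0=k-i>L_1>\dots>L_q$, and $|b(i,j,k)|\le\eps\sum_{s<q}L_s$. Let $2^{v_s}$ be the highest power of $2$ dividing the $s$-th pivot. Then $v_0>v_1>\cdots$. Also $L_{s+1}\le2^{v_s}$, because that interval has a multiple of $2^{v_s}$ as an endpoint and none inside. If $q\ge1$, the first two pivots are distinct multiples of $2^{v_1}$, so $2^{v_1}\le L_0$. Hence $\sum_{s<q}L_s\le2L_0+\sum_{s\ge1}2^{v_s}\le4L_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Order $\R^2$ by $X\prec Y$ if $Y-X\in\cC$. Recall that $|Y-X|$ then denotes the first coordinate of $Y-X$. Put $f(X,Y,Z)=F_g(Y-X,Z-Y)$. The hypothesis reads $|\partial f(X,Y,Z,W)|\le\eps|W-X|$. Let $\cK$ be the set of functions $b$ of increasing triples with
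\[
\partial b=\partial f,\qquad|b(X,Y,Z)|\le7\eps|Z-X|.
\]
It is convex, and compact in the product topology.

\emph{Step 1: $\cK$ is nonempty.} Let $V\subset\R^2$ be finite and let $\kappa\in(7,8]$. By compactness, it suffices to find $b$ with $|b(X,Y,Z)|\le\kappa\eps|Z-X|$ everywhere and $\partial b=\partial f$ on quadruples from $V$. We need only define $b$ on triples from $V$, and set it to zero elsewhere.

Let $\gamma>0$ be smaller than every positive difference of first coordinates in $V$. Choose a grid $U_j=U_0+(j\gamma,j\gamma)$, $0\le j\le M$, that starts to the left of $V$, ends to the right of $V$, and lies entirely below $V$. For $X\in V$, let $X'$ be the last grid point strictly to the left of $X$. Then $X'\prec X$ and $|X-X'|\le\gamma$, and $X\prec Y$ implies $X'\prec Y'$.

Put $a(X,Y)=f(X',X,Y)-f(X',Y',Y)$. Expanding both sides verifies that
\begin{align*}
(f-\partial a)(X,Y,Z)={}&f(X',Y',Z')-\partial f(X',X,Y,Z)\\
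&+\partial f(X',Y',Y,Z)-\partial f(X',Y',Z',Z).
\end{align*}
Lemma \ref{lem:grid} provides $A$ on the grid with $|(f-\partial A)(X',Y',Z')|\le4\eps|Z'-X'|$. Let $A'(X,Y)=A(X',Y')$ and $b=f-\partial(a+A')$ on $V$. Then $\partial b=\partial f$ on $V$, and
\[
|b(X,Y,Z)|\le7\eps|Z-X'|\le7\eps(|Z-X|+\gamma).
\]
For small $\gamma$ this is the required bound.

\emph{Step 2: An invariant element.} By the Markov--Kakutani theorem \cite[Chapter 5]{Ru}, commuting continuous affine self-maps of a nonempty compact convex set in a locally convex space have a common fixed point. Translations of the plane fix $f$, so they act on $\cK$. The set $\cK'$ of translation invariant elements of $\cK$ is thus nonempty, compact and convex.

For $T=\operatorname{diag}(t,t')$ with $t,t'>0$, consider the map sending $b$ to $t^{-1}b(TX,TY,TZ)$. These maps commute. They fix $f$ because $g$ is num\'eraire invariant, and so they preserve $\cK'$. Let $b\in\cK'$ be a common fixed point. Then $b(X,Y,Z)=\beta(Y-X,Z-Y)$, where
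\[
\delta\beta=\delta F_g,\qquad\beta(T\bx,T\by)=t\beta(\bx,\by),\qquad|\beta(\bx,\by)|\le7\eps|\bx+\by|.
\]
The function $g_0(\bx,\by)=g(\bx,\by)-\beta(\bx,\by)/|\bx+\by|$ is unchanged by rescaling. It therefore defines a num\'eraire invariant function on $\cD_2^\circ$, with $\delta F_{g_0}=0$ and $|g-g_0|\le7\eps$.
\end{proof}

\end{document}
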